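# Scaling limits for tagged particles in the exclusion process on critical random trees and graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Run the symmetric simple exclusion process on a critical Galton–Watson tree conditioned to have $n$ vertices, and follow one particle. A particle moving alone is known to converge to Brownian motion on a stable tree. We prove that the tagged particle has the same limit, on the same time scale, for every density $\rho\in(0,1)$ and every aperiodic offspring law attracted to a stable law of index $\alpha\in(1,2]$. The other particles only multiply its speed by a deterministic constant $D\in(0,1-\rho)$, which is given by a variational formula. As an application, we obtain the corresponding limit on the largest component of the critical Erdős–Rényi graph.

## 1 Introduction

A single random walker on a large critical tree converges to Brownian motion on a real tree [12, 13], and a similar result holds on the critical random graph [14]. General theorems of this kind are in [7, 15]. It is natural to ask what happens when the walker shares the graph with a positive density of hard-core particles. The question has been studied in physics since the 1980s [4, 22], and simulations on critical percolation clusters suggest that the displacement exponent is unchanged [28]. Exclusion can change this exponent, however. It does so on $\mathbb Z$ [6], and is predicted to do so on combs [8]. Limit theorems for the tagged particle are known on $\mathbb Z^d$ [25], on regular trees [11] and, for the speed, on supercritical Galton–Watson trees [20]. To our knowledge, not even the time scale has been identified rigorously on a critical random tree or graph. Here we find the full scaling limit for both of these mean-field models of a critical cluster.

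A first difficulty is that the method of Kipnis and Varadhan [25] relies on translation invariance. As in [12, 13], we instead study the branches joining the root to uniformly sampled vertices, with the mass of the tree supplying the clock. In our setting the motion along a branch depends on all the other particles, which relax no faster than the tagged one. We therefore homogenise along the branch, by comparing two subadditive quantities. That scheme comes from [5] and was adapted to particle systems on $\mathbb R^d$ and $\mathbb Z^d$ in [21, 19]; see also [26]. The new step is to use the largest subtree hanging from the branch to remove the dependence on slow density fluctuations (Lemma 3.4).

A second difficulty is that particles on a tree can overtake only at branch-points. A particle at the closed end of a pendant path of length $l$ is trapped for a time of order $(1-\rho)^{-l}$ [10], so no uniform comparison with the free walk is available. We show that, along a typical branch, the cost of overtaking is only polynomial in the distance to a branch-point (Lemma 2.1).

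To state the results, fix $\rho\in(0,1)$ and let $H=(V,E)$ be a finite connected graph with root $o$. A *state* is a pair $\xi=(x,\eta)$, where $\eta\in\{0,1\}^V$ records the occupied vertices and $x$, with $\eta_x=1$, is the position of the tagged particle. Every particle jumps to each vacant neighbour at rate one. Under $\nu_x$, the tag is at $x$ and the other vertices are occupied independently with probability $\rho$. Let $X^H$ be the position of the tag when the initial state has law $\nu_o$. Write $R_H$ for effective resistance and $\mu_H$ for the uniform probability measure on $V$. For $a,D>0$, set
$$\mathbf H(a,D)=(V,a^{-1}R_H,\mu_H,o,P),$$
where $P$ is the law of $(X^H_{ta|V|/D})_{t\ge0}$ conditional on both $H$ and the initial state.

The limits are compact resistance metric spaces $(\mathcal M,R)$ with a root $o$ and a probability measure $\mu$ of full support. The resistance form $\mathcal Q$ of such a space is a Dirichlet form on $L^2(\mu)$ and defines a Feller process [23], whose law from $o$ is denoted by $P_o$. On a real tree, this is the Brownian motion of [13] run at twice the speed. Put $\mathbf M=(\mathcal M,R,\mu,o,P_o)$. We compare two quintuples by embedding them isometrically in a common compact space and adding four quantities: the Hausdorff distance between the spaces, the distance between the roots, and the Prohorov distances between the measures and between the laws on Skorohod space. The infimum over embeddings is denoted by $\mathrm{dist}$. Omitting the last term gives the Gromov–Hausdorff–Prohorov (GHP) distance.

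Let $p=(p_k)_{k\ge0}$ be an aperiodic offspring law with mean one and $p_1<1$, in the domain of attraction of a stable law of index $\alpha\in(1,2]$. Let $T_n$ be the Galton–Watson tree conditioned to have $n$ vertices. By [2, 17], there is a regularly varying sequence $a_n$ of index $1-1/\alpha$ such that $(T_n,a_n^{-1}R_{T_n},\mu_{T_n},o)$ converges in distribution, in the GHP sense, to the $\alpha$-stable tree. The mass measure of this tree is non-atomic and has full support. Let $\mathbf T$ be its quintuple.

**Theorem 1.1.** *For every $\rho\in(0,1)$, the constant $D=D(p,\rho)$ defined at (3.1) lies in $(0,1-\rho)$. The trees $T_n$ and the stable tree can be coupled so that*
$$\mathrm{dist}(\mathbf T_n(a_n,D),\mathbf T)\to0\quad\text{in probability.}$$

Next, fix $\theta\in\mathbb R$ and let $\mathcal C_n$ be the largest component of $G(n,n^{-1}+\theta n^{-4/3})$, rooted at a uniform vertex. The spaces $(\mathcal C_n,n^{-1/3}R_{\mathcal C_n},\mu_{\mathcal C_n},o)$ converge in distribution, in the GHP sense, to the continuum random graph with its resistance metric and normalised measure; see [1, 14] and [27, Section 8.5]. Let $\mathbf C$ be the quintuple of the limit.

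**Theorem 1.2.** *Let $\rho\in(0,1)$ and $D=D(\mathrm{Poisson}(1),\rho)$. The graphs $\mathcal C_n$ and their limit can be coupled so that*
$$\mathrm{dist}(\mathbf C_n(n^{1/3},D),\mathbf C)\to0\quad\text{in probability.}$$

In both theorems, a lone particle has the same limit with $D=1$. Thus the tagged particle crosses a finite-variance tree in a time of order $n^{3/2}$, and the critical random graph in a time of order $n$, at every density.

Section 2 contains the overtaking estimates. In Section 3 we construct $D$ and prove the homogenisation result on which the article rests. Section 4 turns this into convergence of processes and proves Theorem 1.1, and Section 5 proves Theorem 1.2. Constants $C$ depend only on $p$ and $\rho$ unless otherwise indicated.

## 2 Overtaking and transport along paths

For an edge $e$, let $\xi^e$ be obtained from $\xi$ by interchanging the contents of the ends of $e$, tag included. Put $\nabla_eF(\xi)=F(\xi^e)-F(\xi)$. This move is *legal* if exactly one end is occupied. The measure $\nu=\sum_x\nu_x$ is invariant under every map $\xi\mapsto\xi^e$. The generator $\mathcal L$ of the exclusion process has Dirichlet form
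$$\mathcal E(F,G)=-\nu[F\mathcal LG]=\tfrac12\sum_e\nu[\nabla_eF\,\nabla_eG;\ e\text{ legal}].$$
Write $\mathcal E(F)=\mathcal E(F,F)$ and $\bar F(x)=\nu_x[F]$. For a subgraph $W$, let $\mathcal E_W$ be the part of $\mathcal E$ coming from edges of $W$ and states with $x\in W$. A bound proved on the graph $W$ extends to a larger graph, with $\mathcal E_W$ in place of $\mathcal E$, by freezing the occupation outside $W$ and averaging.

We use two standard inequalities. On a connected graph $W$, the exclusion process has the same spectral gap as a single walker [9]. Hence, for a function $\varphi$ of configurations with a given number of untagged particles,
$$\sum_\eta(\varphi(\eta)-\operatorname{mean}\varphi)^2\le\tfrac12|W|\operatorname{diam}(W)\sum_{\eta,e}(\varphi(\eta^e)-\varphi(\eta))^2.\tag{2.1}$$
Also, if $u$ and $u'$ are joined by a path $\Gamma$ of length $d$ avoiding $x$, then writing their transposition as a product of $2d-1$ adjacent ones gives
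$$\nu_x[(F(\xi^{uu'})-F(\xi))^2]\le4d\sum_{e\in\Gamma}\nu_x[(\nabla_eF)^2].\tag{2.2}$$

Fix a simple path $v_0,\dots,v_N$. Write $\nu_i=\nu_{v_i}$, and $\nabla_i$ for the gradient along $e_i=\{v_i,v_{i+1}\}$. A *junction* is a vertex of the path with a neighbour off the path. For $0\le i<N$, let $\lambda_i\in[0,\infty]$ be the distance along the path from $v_i$ to the nearest junction, and let $d_i=\min(i,N-1-i)$.

If $d_i\ge m$ and $\lambda_i\le m^{1/4}$, let $A_{i,m}$ be the set of states with tag at $v_i$ in which each of
$$\{v_{i-m},\dots,v_{i-1}\},\qquad\{v_{i+2},\dots,v_{i+m+1}\}$$
contains a number of particles within $m^{3/4}$ of $\rho m$. Otherwise let $A_{i,m}$ be empty.

**Lemma 2.1.** *There is $m_0=m_0(\rho)$ such that, for all $m\ge m_0$ and all $F$,*
$$\sum_i\nu_i[(\nabla_iF)^2;A_{i,m}]\le Cm^3\mathcal E(F).$$

*Proof.* Fix $i$ with $A_{i,m}$ non-empty, and shift indices so that $i=0$. Choose a junction $v_b$ with $|b|\le m^{1/4}$, and a neighbour $y$ of $v_b$ off the path. Let $W$ consist of the segment $v_{-m},\dots,v_{m+1}$ and the edge $v_by$. Each edge of the graph belongs to $W$ for at most $2m+2$ values of $i$. It therefore suffices to bound the term under consideration by $Cm^2\mathcal E_W(F)$.

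States with $v_1$ vacant contribute at most $\mathcal E_W(F)$. For the other states, fix the occupation off the segment, and the numbers $k,k'$ of particles in the two sets defining $A_{0,m}$. Let $\Sigma$ be the set of configurations of $k+k'+2$ particles on the segment. These all have the same weight. For $\eta\in\Sigma$, let $F_1(\eta)$ and $F_2(\eta)$ be the values of $F$ when the tag is on the $(k+1)$st and the $(k+2)$nd particle from the left. Put $g=F_2-F_1$.

Let $S\subset\Sigma$ be the set where these two particles are at $v_0,v_1$, so that $g=\nabla_0F$ on $S$. Let $S'$ be the set where they are at $v_{b-2},v_{b-1}$ and the vertices $v_b,v_{b+1},v_{b+2}$ are vacant. Then
$$|S|=\binom mk\binom m{k'},\qquad|S'|=\binom{m+b-2}k\binom{m-b-1}{k'}.$$
In the range considered, increasing an upper entry by one multiplies the binomial coefficient by $(1-\rho)^{-1}(1+O(m^{-1/4}))$. Hence $|S|\le C|S'|$, and so
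$$\sum_Sg^2\le C\sum_\Sigma(g-\operatorname{mean}g)^2+C\sum_{S'}g^2.$$

Legal moves on the segment preserve the order of the particles. Apply (2.1) to $F_1$ and $F_2$, and sum with weights over $k,k'$ and the outer occupation. Each state is used at most twice, so the first term contributes at most $Cm^2\mathcal E_W(F)$.

On $S'$, the two particles can be exchanged by at most sixteen legal moves. Move the particle at $y$, if there is one, to $v_{b+2}$. Move the front particle of the pair to $y$ and the rear one to $v_{b+1}$. Return them to $v_{b-2}$ and $v_{b-1}$ respectively, and then restore $y$. The sequence of edges used depends only on $\eta_y$, and each move preserves $\nu$. Thus the second term contributes at most $C\mathcal E_W(F)$. ∎

By Cauchy–Schwarz, for any sets $A_i'\subset A_{i,m}$,
$$\sum_i\nu_i[|\nabla_iF|;A'_i]\le C\Big(m^3\mathcal E(F)\sum_i\nu_i(A_i')\Big)^{1/2}.\tag{2.3}$$

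To handle the remaining states, call the path *$K$-regular*, where $K\ge1$, if
$$\sum_i\lambda_i^{16}\le KN\qquad\text{and}\qquad\lambda_i\le K(1+d_i)^{1/5}\ \text{ for all }i.$$
Adding a vertex at either end, without destroying a junction, gives a $K'$-regular path, where $K'$ depends only on $K$.

**Lemma 2.2.** *Let $M\ge m_0$ and $\varepsilon>0$. If the path is $K$-regular and $N\ge N_0(\rho,K,M,\varepsilon)$, then there are sets $Z_i$ with $\sum_i\nu_i(Z_i)\le\varepsilon$ such that, for all $F$,*
$$\sum_i\nu_i[|\nabla_iF|;(A_{i,M}\cup Z_i)^c]\le C(KN/M)^{1/2}\mathcal E(F)^{1/2}.$$

*Proof.* Take $J\ge M$ large, depending on $K,M,\varepsilon$. If $d_i\ge J$, let $m_i$ be the largest of $M,2M,4M,\dots$ not exceeding $d_i$, and set $Z_i=A_{i,m_i}^c$. Regularity gives $\lambda_i\le m_i^{1/4}$, so Hoeffding's inequality gives $\nu_i(Z_i)\le4e^{-2\sqrt{m_i}}$. These probabilities sum to at most $\varepsilon/2$.

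For such $i$, a state outside $A_{i,M}\cup Z_i$ lies in $A_{i,2m}\setminus A_{i,m}$ for some $m\in\{M,2M,\dots\}$. Moreover,
$$\sum_{i:\,d_i\ge m}\nu_i(A_{i,m}^c)\le m^{-4}\sum_i\lambda_i^{16}+4Ne^{-2\sqrt m}\le CKNm^{-4}.$$
By (2.3), scale $m$ contributes at most $C(KN/m)^{1/2}\mathcal E(F)^{1/2}$. Summing over $m$ gives the required bound for these indices.

Now suppose $i<J$; the other end of the path is symmetric. Regularity supplies a junction $v_b$ with $J+2\le b\le J'$, where $J'$ depends only on $J$ and $K$. Let $Z_i$ be the event that $v_{J+1},\dots,v_m$ contain fewer than $J'+3$ vacancies. Choose $m$, independently of $N$, so that $\nu_i(Z_i)\le\varepsilon/(4J)$.

Suppose the state is outside $Z_i$ and $v_{i+1}$ is occupied. We can push particles forward until $v_{i+2},\dots,v_{b+2}$ are vacant, and then advance the pair at $v_i,v_{i+1}$ to $v_{b-2},v_{b-1}$. We exchange the pair as in Lemma 2.1 and retrace the earlier moves. The length of these sequences of moves, and the number of different ones, are bounded in terms of $m$. The indices with $d_i<J$ therefore contribute at most $C'\mathcal E(F)^{1/2}$, with $C'$ independent of $N$. This is absorbed when $N$ is large. ∎

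The interchange along $e_i$ maps $\nu_i$ to $\nu_{i+1}$, so $\bar F(v_{i+1})-\bar F(v_i)=\nu_i[\nabla_iF]$. Define
$$\Lambda(F)=\sum_i\nu_i[\nabla_iF;A_{i,M}].$$
Under the hypotheses of Lemma 2.2, we obtain
$$|\bar F(v_N)-\bar F(v_0)-\Lambda(F)|\le C(KN/M)^{1/2}\mathcal E(F)^{1/2}+2\varepsilon\|F\|_\infty.\tag{2.4}$$

We finish the section by describing typical paths in $T_n$. Let $T$ be an unconditioned Galton–Watson tree. A *bush* is a random tree whose root carries $k-1$ independent copies of $T$ with probability $kp_k$. It is trivial, meaning a single vertex, with probability $p_1$. By the Otter–Dwass formula, $z_n=n\mathbb P(|T|=n)$ is the probability that $n$ independent offspring variables sum to $n-1$. By the local limit theorem, $z_n$ is regularly varying of index $-1/\alpha$. In particular, $z_n\ge1/n$ for large $n$.

Let $v$ be uniform in $T_n$, and let $v_0,\dots,v_N$ be the path from $o$ to $v$. Deleting its edges leaves rooted trees $B_0,\dots,B_N$. If $B_0',B_1',\dots$ are independent bushes, independent of $T$, then the many-to-one formula reads
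$$\mathbb P(N=k,\,(B_0,\dots,B_k)\in\cdot)=z_n^{-1}\,\mathbb P\big((B_0',\dots,B'_{k-1},T)\in\cdot\,,\ \text{total size}=n\big).\tag{2.5}$$

**Lemma 2.3.** *The following hold as $n\to\infty$.*

*(a) Both $N/a_n$ and $a_n/N$ are tight.*

*(b) $\lim_{K\to\infty}\liminf_n\mathbb P(\text{the path is }K\text{-regular})=1$.*

*(c) For fixed $L$ and bounded $\varphi$, the average of $\varphi(B_{jL},\dots,B_{jL+L-1})$ over $0\le j<\lfloor N/L\rfloor$ converges in probability to $\mathbb E\varphi(B_1',\dots,B_L')$.*

*(d) The proportion of leaves in $T_n$ converges in probability to $p_0$.*

*Proof.* Part (a) follows from GHP convergence, since the limit measure does not charge the root. In particular, $N$ exceeds a positive power of $n$ with probability tending to one. Hoeffding's inequality, (2.5) and $z_n\ge1/n$ then give (c). Part (d) follows in the same way: by the cyclic lemma, the leaf count is distributed as the number of zeros among $n$ offspring variables conditioned to sum to $n-1$.

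For (b), specify $l$ consecutive indices by their distance from one end of the path. Summing (2.5) over $k$ shows that the probability that they lie in $[0,N)$ and carry trivial bushes is at most
$$p_1^lz_{n-l}/z_n\le Clp_1^l.$$
Hence there is a junction with probability tending to one, and
$$\mathbb P(i<N,\ 2l<\lambda_i<\infty)\le Clp_1^l.$$
The same bound holds for $\lambda_{N-1-i}$. Markov's inequality and (a) give the first regularity condition, and a union bound gives the second. ∎

## 3 The self-diffusion constant

Let $(B_i)_{i\in\mathbb Z}$ now be independent bushes. Identify the root of $B_i$ with $i$, and join $i$ to $i+1$. For an integer interval $I$, let $T_I$ be the tree formed by the bushes indexed by $I$. We call the path $I$ its *spine*. Put $h(x)=i$ for $x\in B_i$, and regard $h$ also as a function of the state, through the position of the tag.

We need three facts about this chain.

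First, runs of trivial bushes have geometric tails. So the spine is $K$-regular with probability close to one, provided $K$ and $|I|$ are large.

Second, $\operatorname{diam}(T_I)/|I|$ is tight. To see this, let $f$ be the offspring generating function, $\Psi(s)=f(1-s)-1+s$, and $q_k=\mathbb P(\operatorname{height}(T)\ge k)$. The function $\Psi$ is convex and regularly varying at zero, and $\Psi(q_k)/q_k\sim1/((\alpha-1)k)$ by [29]. Therefore
$$\mathbb P(\operatorname{height}(B_0)>k)=\Psi'(q_k)\le\Psi(2q_k)/q_k\le C/k.$$

Third, let $n_*$ be the size of the largest copy of $T$ attached to the spine. Then $|T_I|/n_*$ is tight. Indeed, with high probability the number of copies is at least a constant multiple of $|I|$. Their sizes are independent and have a regularly varying tail of index $-1/\alpha\in(-1,0)$, so the ratio of their sum to their maximum is tight [16].

Call a function $F$ on the states of $T_{[0,L]}$ *admissible* if it satisfies two conditions: $F=h$ when $x\in B_0\cup B_L$, and $F$ depends only on $x$ and the occupation of $T_{[1,L-1]}$. Define
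$$c_L=\min\{\mathcal E(F):F\text{ admissible}\},\qquad D=\inf_{L\ge1}\frac{\mathbb Ec_L}{L}.\tag{3.1}$$
The variable $c_L$ depends only on $B_1,\dots,B_{L-1}$. It is at most $\mathcal E(h)=(1-\rho)L$. By truncation, there is a minimiser with values in $[0,L]$.

**Lemma 3.1.** *We have $c_L/L\to D$ almost surely and in mean, and $0<D<1-\rho$.*

*Proof.* Admissible functions on adjacent intervals can be concatenated according to the position of the tag, and their energies add. Kingman's subadditive theorem gives the convergence.

On a long $K$-regular spine, apply (2.3) and (2.4) to a minimiser, with $M=m_0$ and $\varepsilon=1/4$. This gives $L\le C(KLc_L)^{1/2}+L/2$, so $D>0$.

For $L=3$, the function $\varphi=\mathbf 1_{\{x=1\}}(\eta_2-\rho)$ is an admissible perturbation of $h$, and $\mathcal E(h,\varphi)=\rho(1-\rho)\neq0$. Thus $c_3<3(1-\rho)$, and so $D<1-\rho$. ∎

We next introduce the dual quantity. Fix $M\ge m_0$, and allow constants $C_M$ to depend on $M$. Let $\Lambda_I$ be the functional $\Lambda$ for the spine of $T_I$. By (2.3), $\Lambda_I(F)^2\le C_M|I|\mathcal E(F)$. Hence there is a function $G_I$, which we choose to have minimal $L^2(\nu)$ norm, such that $\mathcal E(G_I,F)=\Lambda_I(F)$ for all $F$. Put
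$$J_I=\mathcal E(G_I)=\Lambda_I(G_I)=\sup_{\mathcal E(F)\le1}\Lambda_I(F)^2\le C_M|I|.$$

Suppose $|I|\ge l^2$. Starting from the left, divide $I$ into blocks $I_j$ of $l$ vertices and a remainder. Abbreviate $G_{I_j}$, $J_{I_j}$ and $\mathcal E_{T_{I_j}}$ to $G_j$, $J_j$ and $\mathcal E_j$. Freezing the occupation outside $T_{I_j}$ shows that $\mathcal E_j(G_j,F)$ is the sum of those terms of $\Lambda_I(F)$ for which $[i-M,i+M+1]\subset I_j$. At most $C_M|I|/l$ indices satisfy this for no $j$. By (2.3),
$$\Big|\Lambda_I(F)-\sum_j\mathcal E_j(G_j,F)\Big|\le C_M(|I|/l)^{1/2}\mathcal E(F)^{1/2}.\tag{3.2}$$
Since $\sum_j\mathcal E_j\le\mathcal E$, it follows that
$$J_I^{1/2}\le\Big(\sum_jJ_j\Big)^{1/2}+C_M(|I|/l)^{1/2}.\tag{3.3}$$
Both inequalities hold for arbitrary deterministic bushes.

**Lemma 3.2.** *The numbers $r(l)=\mathbb EJ_{[1,l]}/l$ converge to a limit $r=r_M$, and $J_I/|I|\to r$ in probability as $|I|\to\infty$.*

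*Proof.* By (3.3), $\limsup_Lr(L)^{1/2}\le r(l)^{1/2}+C_Ml^{-1/2}$ for each $l$. So the limit exists. The same inequality and the law of large numbers show that $(J_I/|I|-r)^+\to0$ in probability. The variables $J_I/|I|$ are bounded and their means converge to $r$, so the negative part also tends to zero. ∎

Our aim is to prove that $r_M$ is asymptotically at most $1/D$, by modifying $G_I/r$ into an admissible function. From now on, take $I=[-L,2L]$ and $G=G_I$. The notation $o(L)$ refers to convergence in probability as $L\to\infty$, with $M$ fixed.

Given the tree, sample $\xi_{-L}$ from $\nu_{-L}$ and set $\xi_{i+1}=\xi_i^{e_i}$, whether or not this move is legal. Then $\xi_i$ has law $\nu_i$.

**Lemma 3.3.** *(a) Uniformly over intervals $I'\subset I$, the moves before and after which the tag is in $T_{I'}$ contribute at most $r|I'|+o(L)$ to $\mathcal E(G)$.*

*(b) For fixed $\delta>0$, the moves along edges at distance at least $\delta L/2$ from the tag, measured by $h$, contribute $o(L)$ to $\mathcal E(G)$.*

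*(c) We have*
$$\max_{k\in I}\Big|\sum_{-L\le i<k}(\mathbf 1_{A_{i,M}}\nabla_iG)(\xi_i)-r(k+L)\Big|=o(L).$$

*Proof.* Divide $I$ into blocks of size $l$, and set
$$\Delta=\sum_j\mathcal E_j(G-G_j)+\Big(\mathcal E(G)-\sum_j\mathcal E_j(G)\Big).$$
Both terms are non-negative. Expanding and applying (3.2) gives
$$\Delta\le\sum_jJ_j-J_I+C_M|I|l^{-1/2}.$$
By Lemma 3.2, $\Delta/L\to0$ in probability as $L\to\infty$ and then $l\to\infty$.

This proves (b), because the moves considered there appear in no $\mathcal E_j$. The energy in (a) is at most
$$\Delta+\Big(\Delta^{1/2}+\Big(\sum_{j:\,I_j\cap I'\neq\emptyset}J_j\Big)^{1/2}\Big)^2,$$
so (a) follows from the law of large numbers for the $J_j$.

For (c), discard the indices for which $[i-M,i+M+1]$ lies in no block. In the other terms, replace $G$ by the appropriate $G_j$. By (2.3), the conditional mean of the total absolute error is at most
$$C_M\big(Ll^{-1/2}+(L\Delta)^{1/2}\big).$$
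When the tag reaches the left end of $I_j$, the other vertices of $T_{I_j}$ still have their original occupation. The resulting block sums are therefore independent and identically distributed under the joint law of the tree and $\xi_{-L}$. Their mean is $lr(l)$, and the corresponding sums of absolute values are integrable by (2.3). Apply the strong law, and then let $l\to\infty$. ∎

Let $\Omega_L$ be the event that the spine of $T_I$ is $K$-regular, $\operatorname{diam}(T_I)\le KL$, and
$$|T_{[1,L-1]}|\le\min\big(|T_{[-L,0]}|,|T_{[L,2L]}|\big).\tag{3.4}$$
By exchangeability, (3.4) has probability at least $1/3$. Fix $K$, depending only on $p$, such that $\mathbb P(\Omega_L)\ge1/4$ for large $L$.

**Lemma 3.4.** *Let $\delta\in(0,1/10)$. Suppose that $M$ is large enough, depending on $\delta$, and that $r=r_M\ge1$. For large $L$, the following has probability at least $1/8$. The event $\Omega_L$ holds, and there is a function $\gamma$ of the total number of particles such that $\psi=G/r-h-\gamma$ satisfies*
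$$\nu_i(|\psi|>\delta L)\le\delta\qquad\text{for all }i\in I.$$

*Proof.* Write $G'=G/r$ and fix $\varepsilon>0$. Since $r\ge1$, we have $\mathcal E(G')\le CL$ with probability tending to one. Lemma 2.2, Lemma 3.3(c) and Markov's inequality give
$$\limsup_L\mathbb P\Big(\Omega_L,\ \max_{i,k}|G'(\xi_k)-G'(\xi_i)-(k-i)|>\frac{\delta L}2\Big)\le\varepsilon+\frac C{\delta\sqrt M}.\tag{3.5}$$
It remains to control $G'$ at one vertex of the spine.

Let $S$ be the largest copy of $T$ attached to the spine, and let $j$ be its point of attachment. Given its size $n_*$, it is distributed as $T_{n_*}$. By Lemma 2.3 and Markov's inequality, there is $K'=K'(\varepsilon)$ for which the following has probability at least $1-\varepsilon$ when $L$ is large. At least $p_0n_*/4$ leaves $z$ of $S$ are joined to $j$ by a $K'$-regular path in $B_j$ of length at least $N_0(\rho,K',m_0,\varepsilon)$.

By Lemma 3.3(a), the moves with the tag in $B_j$ contribute $o(L)$ to $\mathcal E(G')$. One of these leaves $z$ therefore satisfies
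$$\sum_{e\not\ni z}\nu_z[(\nabla_eG')^2]=o(L)/n_*.$$
Let $\gamma_0$ be the conditional mean of $G'$ under $\nu_z$ given the number of particles. Since $T_I\setminus\{z\}$ is connected, (2.1) gives
$$\nu_z[(G'-\gamma_0)^2]\le\frac{|T_I|}{n_*}\operatorname{diam}(T_I)\,o(L)=o(L^2).$$

Carry the tag in $\xi_j$ to $z$ by successive interchanges. The resulting state $\xi'$ has law $\nu_z$ and the same number of particles. Apply (2.3) and Lemma 2.2 in $B_j$, with $m_0$ in place of $M$. Outside an event of conditional probability at most $\varepsilon$, the difference $|G'(\xi')-G'(\xi_j)|$ has conditional mean at most
$$C\big(K'\operatorname{diam}(T_I)\,\mathcal E_{B_j}(G')\big)^{1/2}=o(L).$$
Consequently,
$$\limsup_L\mathbb P\big(|G'(\xi_j)-\gamma_0|>\delta L/2\big)\le2\varepsilon.$$

Set $\gamma=\gamma_0-j$. Combine the last bound with (3.5), taking $\varepsilon$ small and $M$ large. For large $L$, this gives
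$$\mathbb P\big(\Omega_L,\ \max_i|\psi(\xi_i)|>\delta L\big)\le\delta/8.$$
Markov's inequality for the conditional probability given the tree completes the proof. ∎

The next proof removes boundary terms by averaging conditional expectations. This device comes from Varadhan's work on closed forms; see [24, Appendix 3], and also [21].

**Proposition 3.5.** $\limsup_{M\to\infty}r_M\le1/D$.

*Proof.* Since $D<1$, we need only consider $M$ with $r\ge1$. Fix $\delta\in(0,1/10)$, take $M$ large, and work on the event of Lemma 3.4. Write $G'=G/r$ and $w=\lfloor\delta L\rfloor$.

Let $\chi$ equal one on $[3w,L-3w]$, vanish outside $(2w,L-2w)$, and be linear in between. Let $\psi^\delta$ be $\psi$ truncated to $[-\delta L,\delta L]$, and put $\varphi=\chi(h)\psi^\delta$. We first estimate the energy of $h+\varphi$.

Moves conserve the number of particles. Thus $|\nabla(h+\varphi)|\le|\nabla G'|$ for every move that leaves $h$ unchanged. For a jump of the tag along the spine, $\nabla(h+\varphi)=\nabla G'$ provided that $\chi(h)=1$ and $|\psi|\le\delta L$ both before and after the jump. The other jumps along $[0,L]$ have total $\nu$-mass at most $C\delta L$, and they satisfy $|\nabla(h+\varphi)|\le|\nabla G'|+4$. By Lemma 3.3(a),
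$$\mathcal E_{T_{[0,L]}}(h+\varphi)^{1/2}\le(L/r+o(L))^{1/2}+C(\delta L)^{1/2}.\tag{3.6}$$

For $1\le t\le w$, let $\Pi_t$ be conditional expectation given the position of the tag and the occupation of $T_{[t,L-t]}$. Then
$$F=h+\frac1w\sum_{t=1}^w\Pi_t\varphi$$
is admissible.

Split the gradient of $h+\Pi_t\varphi$ in $T_{[0,L]}$ into two parts. The *boundary part* is $\nabla\Pi_t\varphi$ on the edges $\{t-1,t\}$ and $\{L-t,L-t+1\}$; call its energy $b_t$. The other part has energy at most $\mathcal E_{T_{[0,L]}}(h+\varphi)$, by Jensen's inequality. Indeed, for an edge inside $T_{[t,L-t]}$, the gradient commutes with $\Pi_t$ and legality is determined by the conditioning, while $\nabla\Pi_t\varphi$ vanishes on edges disjoint from $T_{[t,L-t]}$. The boundary parts for different $t$ have disjoint supports. Hence
$$c_L^{1/2}\le\mathcal E_{T_{[0,L]}}(h+\varphi)^{1/2}+\Big(w^{-2}\sum_tb_t\Big)^{1/2}.\tag{3.7}$$

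We bound the contribution of $\{t-1,t\}$ to $b_t$; the other edge is symmetric. Fix $x$ with $\chi(h(x))\neq0$. Let $\mathcal G$ be generated by the occupation of $T_{[t,L-t]}\setminus\{t\}$, and put $U=T_{[-L,0]}$. For $u\in U\cup\{t\}$, define
$$\partial_u=\frac{\nu_x[\varphi\,(\eta_u-\rho)\mid\mathcal G]}{\rho(1-\rho)}.$$
The boundary gradient has absolute value at most $|\partial_t|$. Bessel's inequality gives $\sum_{u\in U}\partial_u^2\le C\delta^2L^2$.

Interchanging $t$ and $u$ shows that
$$\rho(1-\rho)(\partial_t-\partial_u)=\nu_x\big[(\varphi(\xi)-\varphi(\xi^{tu}))(\eta_t-\rho)\mid\mathcal G\big].$$
By (2.2) and the diameter bound in $\Omega_L$,
$$\nu_x[(\partial_t-\partial_u)^2]\le CL\sum_{e\subset T_{[-L,w]}}\nu_x[(\nabla_eG')^2].$$
Average over $u\in U$ and then sum over $x$. Using (3.4) and Lemma 3.3(b), we obtain
$$b_t\le C\delta^2L^2+o(L^2),$$
uniformly in $t$.

By (3.6) and (3.7), with probability at least $1/8-o(1)$,
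$$(c_L/L)^{1/2}\le r^{-1/2}+C\delta^{1/2}.$$
The left-hand side converges to the constant $D^{1/2}$. Hence $D^{1/2}\le r_M^{-1/2}+C\delta^{1/2}$ for all large $M$ with $r_M\ge1$. Since $\delta$ is arbitrary, the result follows. ∎

## 4 Tagged particle convergence

For a rooted graph $H$, let
$$g_v(x)=\tfrac12\big(R_H(o,v)+R_H(o,x)-R_H(v,x)\big).$$
This is the potential of the unit current from $v$ to $o$, normalised to vanish at $o$. For $a>0$, set
$$\|G\|_a=(a\mathcal E(G))^{1/2}+\|G\|_\infty.$$
Call $v$ *$\varepsilon$-good at scale $a$* if there is a function $F_v$ such that, for all states $(x,\eta)$ and all functions $G$,
$$|F_v(x,\eta)-g_v(x)|\le\varepsilon a,\qquad\big|\mathcal E(F_v,G)-D(\bar G(v)-\bar G(o))\big|\le\varepsilon\|G\|_a.\tag{4.1}$$

**Proposition 4.1.** *For each $\varepsilon>0$, a uniform vertex $v$ of $T_n$ is $\varepsilon$-good at scale $a_n$ with probability tending to one. Given a bounded number of marked vertices, we may also require that $F_v$ does not depend on their occupation, and equals $g_v$ when the tag is at one of them.*

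*Proof.* Decompose $T_n$ along the path from $o$ to $v$, so that $T_n=T_{[0,N]}$ and $g_v=h$. Write $\ell(G)=\bar G(v)-\bar G(o)$, and fix $\delta\in(0,1)$.

We first claim that, with probability tending to one,
$$|\ell(G)|\le\big((1+\delta)N\mathcal E(G)/D\big)^{1/2}+\delta\|G\|_\infty\quad\text{for all }G.\tag{4.2}$$
By Lemma 2.3(b), we can choose $K$ so that the path is $K$-regular outside an event of arbitrarily small probability. Choose $M$ so that the coefficient $C(K/M)^{1/2}$ in (2.4) and the excess $(r_M-1/D)^+$ are both small, as Proposition 3.5 allows. It remains to bound $|\Lambda(G)|\le J_{[0,N]}^{1/2}\mathcal E(G)^{1/2}$. By (3.3) and Lemma 2.3(c),
$$(J_{[0,N]}/N)^{1/2}\le r(l)^{1/2}+C_Ml^{-1/2}+o(1)$$
in probability. Taking $l$ large proves (4.2).

Next, choose $L$ with $\mathbb Ec_L<(1+\delta)DL$. Concatenate the minimisers from (3.1) on consecutive intervals of length $L$. Use $h$ instead on the final incomplete interval, and on every interval whose bushes contain a marked vertex. The resulting function $F$ has the required property at the marked vertices, and satisfies
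$$\|F-h\|_\infty\le L,\qquad\|F\|_\infty\le N,\qquad\ell(F)=N.$$
By Lemma 2.3(c), $\mathcal E(F)\le(1+\delta)DN$ with probability tending to one.

Suppose that $\mathcal E(G)\le N$ and $\|G\|_\infty\le N$. Apply (4.2) to $F+tG$, where $|t|\le1$. The arithmetic–geometric mean inequality gives
$$N+t\ell(G)\le(1+3\delta)N+\frac tD\mathcal E(F,G)+\frac{t^2N}{2D}.$$
Taking $t=\pm\sqrt\delta$ yields $|\mathcal E(F,G)-D\ell(G)|\le4\sqrt\delta N$. By homogeneity, for every $G$,
$$|\mathcal E(F,G)-D\ell(G)|\le4\sqrt\delta\,\|G\|_N.$$
Since $N/a_n$ is tight and $\delta$ is arbitrary, the proof is complete. ∎

The next result is deterministic. Its proof uses the perturbed test function method of [18].

**Proposition 4.2.** *Suppose that $(V_n,a_n^{-1}R_{H_n},\mu_{H_n},o_n)$ converges in the GHP sense to a compact resistance metric space $(\mathcal M,R,\mu,o)$, where $\mu$ has full support. Suppose also that, for some $\varepsilon_n\to0$, all but a proportion $\varepsilon_n$ of the vertices of $H_n$ are $\varepsilon_n$-good at scale $a_n$. Then $\mathrm{dist}(\mathbf H_n(a_n,D),\mathbf M)\to0$ in probability with respect to the initial state.*

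*Proof.* Embed all the spaces in one compact metric space $\mathcal S$, so that the sets, measures and roots converge. The rescaled exclusion process $(\xi^n_t)$ has generator $\mathcal L_n=a_n|V_n|\mathcal L/D$. It is reversible for $\pi_n=\nu/|V_n|$, with Dirichlet form $\mathcal E_n=a_n\mathcal E/D$. Write $X^n$ for the position of its tag.

Let $\mathcal A$ be the generator of the limit process on $C(\mathcal M)$. Take $u$ in its domain and put $f=-\mathcal Au$, so that $\int f\,d\mu=0$. The function
$$g(x,y)=\tfrac12\big(R(o,x)+R(o,y)-R(x,y)\big)$$
satisfies $\mathcal Q(g(x,\cdot),u)=u(x)-u(o)$; see [23, Chapter 4]. Therefore
$$u(x)=u(o)+\int g(x,y)f(y)\,\mu(dy).$$
Extend $u$ and $f$ continuously to $\mathcal S$, and view them as functions of the state through the tag. Define
$$F_n=u(o)+\frac1{a_n|V_n|}\sum_{v\text{ good}}f(v)F_v.$$
By (4.1) and GHP convergence, we have $\|F_n-u\|_\infty\to0$ and, uniformly in $G$,
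$$\mathcal E_n(F_n,G)=\pi_n[fG]+o(1)\|G\|_{a_n}.\tag{4.3}$$

Let $U_n=(1-\mathcal L_n)^{-1}(u+f)$. The functions $U_n$ and $\mathcal L_nU_n=U_n-u-f$ are uniformly bounded. Applying (4.3) to $G_n=U_n-F_n$ gives
$$\mathcal E_n(G_n)+\pi_n[G_n^2]=o(1)\big(1+\mathcal E_n(G_n)^{1/2}\big).$$
Hence the left-hand side tends to zero.

We now show that $G_n$ stays small along the trajectory. Fix $\delta>0$, let $\tau_n$ be the hitting time of $\{|G_n|>\delta\}$, and put $\phi_n(\xi)=\mathbb E_\xi e^{-\tau_n}$. This function minimises $\mathcal E_n(\phi)+\pi_n[\phi^2]$ among functions that are at least one on that set. Comparison with $|G_n|/\delta$ gives
$$\mathcal E_n(\phi_n)+\pi_n[\phi_n^2]\to0.$$
Taking $G=F_v$ in (4.1) shows that $\mathcal E(F_v)=O(a_n)$, uniformly over good $v$. A second application of (4.1), with $G=\phi_n$, then shows that $\bar\phi_n(v)-\bar\phi_n(o_n)\to0$ uniformly over good $v$. Averaging over these vertices gives $\bar\phi_n(o_n)\to0$. Thus, for every $t_0$,
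$$\sup_{t\le t_0}|U_n(\xi^n_t)-u(X^n_t)|\to0\tag{4.4}$$
in probability when the initial state has law $\nu_{o_n}$.

Choose a countable set of pairs $(u,\mathcal Au)$ that is dense in the graph of $\mathcal A$. Every subsequence has a further subsequence along which, for almost every sequence of initial states, (4.4) holds conditionally on those states for all these $u$ and all $t_0$. Fix such a sequence of states. The processes
$$U_n(\xi^n_t)-\int_0^t(U_n-u-f)(\xi^n_s)\,ds$$
are martingales with uniformly bounded integrands. The chosen functions $u$ are dense in $C(\mathcal M)$, and $V_n\to\mathcal M$ in the Hausdorff sense. So (4.4) and [18, Theorems 3.9.1 and 3.9.4] give tightness of $X^n$.

Any limit $X$ starts at $o$, takes values in $\mathcal M$, and makes $u(X_t)-\int_0^t\mathcal Au(X_s)\,ds$ a martingale for each chosen $u$. By density, the same holds on the whole domain of $\mathcal A$. The martingale problem for a Feller generator has a unique solution [18, Theorem 4.4.1], so $X$ has law $P_o$. ∎

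*Proof of Theorem 1.1.* The bounds on $D$ are in Lemma 3.1. By Skorohod's representation theorem, we may assume that the rescaled trees converge almost surely. By Proposition 4.1, the proportion of vertices that are not $\varepsilon$-good tends to zero in probability, for each $\varepsilon>0$. Every subsequence therefore has a further subsequence along which the hypotheses of Proposition 4.2 hold almost surely. Applying that proposition conditionally on the trees completes the proof. ∎

## 5 Application to the critical random graph

In this section $p$ is Poisson with mean one. Then $T_m$ is distributed as a uniform labelled tree with a uniform root, and we may take $a_m=\sqrt m$. To use Proposition 4.2, we need to show that finitely many additional edges do not spoil (4.1).

**Lemma 5.1.** *Fix $s\ge0$ and $\varepsilon>0$. Let $H$ be a uniform connected graph on $m$ labelled vertices with $m-1+s$ edges, and let $o$ and $v$ be independent uniform vertices. Then $v$ is $\varepsilon$-good at scale $\sqrt m$ with probability tending to one.*

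*Proof.* The case $s=0$ is Proposition 4.1, so assume $s\ge1$. Constants may depend on $s$.

First consider a different model, with law $\mathbb Q$. Take a uniform tree $T_m$ and add edges $x_jy_j$, $1\le j\le s$, whose $2s$ ends are independent and uniform. With probability tending to one, the ends are distinct and the resulting graph $H$ is simple. Let $g^T$ denote potentials in the tree and $g^H$ potentials in $H$. Kirchhoff's laws give
$$g_v^H=g_v^T+\sum_j\iota_j\big(g^T_{x_j}-g^T_{y_j}\big),\qquad\iota_j=g_v^H(y_j)-g_v^H(x_j).$$
Here $|\iota_j|\le1$, since $\iota_j$ is the current through an edge in a unit current flow.

Mark the $2s$ ends, and apply Proposition 4.1 in $T_m$ to $v$ and to each $x_j$ and $y_j$. Set
$$F=F_v+\sum_j\iota_j(F_{x_j}-F_{y_j}).$$
Then $\|F-g_v^H\|_\infty=o(\sqrt m)$ in probability. An untagged particle crossing an added edge does not change $F$, and the tag crossing $x_jy_j$ changes it by $\pm\iota_j$. The added edges therefore contribute at most $s$ to $\mathcal E(F)$. Uniformly in $G$, it follows that
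$$\mathcal E(F,G)=D(\bar G(v)-\bar G(o))+D\sum_j\iota_j(\bar G(x_j)-\bar G(y_j))+o(1)\|G\|_{\sqrt m},$$
where energies are taken in $H$ and $o(1)$ tends to zero in probability.

The tree path from $o$ to $x_j$ has length of order $\sqrt m$, and the maximal degree of $T_m$ is $O(\log m)$ with high probability. So $y_j$ is neither on this path nor adjacent to it in $T_m$, with high probability. Append $y_j$ to the path. By Lemma 2.3(b), the result is $K$-regular with probability close to one when $K$ is large. For its last edge, $A_{i,M}$ is empty. Lemma 2.2, with $M$ arbitrarily large and its error probability arbitrarily small, gives
$$|\bar G(x_j)-\bar G(y_j)|=o(1)\|G\|_{\sqrt m}.$$
This proves the assertion under $\mathbb Q$.

Now let $\mathbb P$ be the law obtained by choosing $H$ uniformly, choosing one of its $\tau(H)$ spanning trees uniformly, and ordering and orienting the remaining edges uniformly. The number of possible graphs $H$ is asymptotic to a positive constant times $m^{m-2+3s/2}$ [30]. Hence
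$$\frac{d\mathbb P}{d\mathbb Q}\le\frac{Cm^{s/2}}{\tau(H)}.$$
It suffices to show that $m^{s/2}/\tau(H)$ is tight under $\mathbb P$.

If $s=1$, then $\tau(H)$ is the length of the cycle. At most $\delta m^{m-1/2}$ graphs have cycle length at most $\delta\sqrt m$, which gives the claim.

If $s\ge2$, the 2-core of $H$ is a subdivision of one of finitely many multigraphs, each with between $2$ and $3s-3$ edges. Fix the multigraph and the lengths of its subdivided edges, and suppose the core has $k$ vertices. By Cayley's formula for forests, the number of corresponding graphs is at most
$$\frac{m!}{(m-k)!}\,k\,m^{m-k-1}\le k\,m^{m-1}e^{-k(k-1)/(2m)}.$$
For given $k$, at most $C\delta\sqrt m\,k^{3s-5}$ choices of lengths include one of size at most $\delta\sqrt m$. Summing over $k$ shows that such a length occurs with probability at most $C\delta$. If there is none, then $\tau(H)\ge(\delta\sqrt m)^s$: fix a spanning tree of the multigraph, and delete one edge from each of the $s$ subdivided edges outside it. This proves tightness. ∎

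*Proof of Theorem 1.2.* By [3], $n^{-2/3}|\mathcal C_n|$ converges in distribution to a positive random variable, and the surplus of $\mathcal C_n$ is tight. Given its size and surplus, $\mathcal C_n$ is a uniform connected graph. By Lemma 5.1, for each $\varepsilon>0$, the proportion of its vertices that are not $\varepsilon$-good at scale $n^{1/3}$ tends to zero in probability. The result now follows from Proposition 4.2, as in the proof of Theorem 1.1. ∎
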